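\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\irr#1{{\rm Irr}(#1)}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\F{{\mathcal F}}
\def\D{{\mathcal D}}

\begin{document}

\title[Fields of solvable cut groups]{Solvable cut groups with the largest possible field of values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a solvable group whose integral group ring has only trivial central units and whose character values generate a field of degree $32$ over $\Q$.  This attains the upper bound of B\"achle, Caicedo, Jespers and Maheshwary, who knew of no example of degree larger than $8$.
\end{abstract}

\maketitle

\section{Introduction}

This note gives examples that determine how irrational the character table of a solvable cut group can be.  All groups are finite.  We write $\Q(\chi)$ for the field generated by the values of a character $\chi$, and we set $\F(G) = \{ \Q(\chi) \mid \chi \in \irr G \}$.  The compositum of the members of $\F(G)$ is denoted by $\Q(G)$.  We call $G$ a {\it cut group} if every central unit of $\Z G$ has the form $\pm z$ with $z \in {\bf Z}(G)$.  Equivalently, each member of $\F(G)$ is either $\Q$ or an imaginary quadratic field.  It is also equivalent that, for every $x \in G$, each generator of $\langle x \rangle$ is conjugate to $x$ or to $x^{-1}$ (see \cite{RS} and Proposition 2.2 of \cite{solv}).

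Although each $\Q(\chi)$ has degree at most $2$ in a cut group, different characters may have different fields.  Answering a question of Chillag and Dolfi \cite{ChDo}, Tent \cite{tent} bounded $|\Q(G):\Q|$ for two classes of solvable groups that contain the solvable cut groups.  B\"achle proved that no prime other than $2$, $3$, $5$ and $7$ divides the order of a solvable cut group $G$ (see Theorem 1.2 of \cite{solv}).  Since $\Q(G)$ is generated by quadratic subfields of the cyclotomic field of $|G|$th roots of unity, it follows that
\[
\Q(G) \subseteq \Q(\sqrt{-1}, \sqrt{2}, \sqrt{3}, \sqrt{5}, \sqrt{7}).
\]
The resulting bound $|\Q(G):\Q| \le 32$ appears in Section 3 of \cite{BCJM}.  The authors of that paper found many solvable cut groups with $|\Q(G):\Q| = 8$ in the library of small groups, and they left open whether any solvable cut group exceeds this value.  As far as we know, no such group has appeared since.  We show that the bound itself is attained.

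\begin{theorem} \label{main}
There exists a solvable group $G$ such that $\F(G)$ consists of $\Q$ and the fields $\Q(\sqrt{-d})$ for $d = 1, 2, 3, 5, 7$.  In particular, $G$ is a cut group, and the largest value of $|\Q(G):\Q|$ for a solvable cut group is $32$.
\end{theorem}

We will also see that the analogous bound is sharp for every set of primes that can occur.  We do not treat the question in \cite{three} of whether $|\Q(G):\Q|$ is bounded for arbitrary cut groups; Moret\'o \cite{moreto} has bounded it in terms of the largest alternating composition factor.

Direct products are of no direct help here, since a product of characters with two different quadratic fields has a field of degree $4$.  Instead, we use the idea behind Lewis's construction of Camina pairs that are not $p$-closed \cite{lewis}.  He starts with an extension of a Heisenberg group that has a quotient $C_p \times C_p$, passes to a diagonal subgroup of index $p$, and follows the characters by inducing from the kernel of that quotient.  We use such a subgroup with $p = 2$ to produce each quadratic field.  We then take a diagonal subgroup of a product with a $2$-group of Heisenberg type.  This $2$-group is chosen so that each irreducible character detects at most one of the subgroups of index $2$, and so the quadratic fields never mix.

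\section{Construction} \label{sec 2}

We begin by fixing notation for the characters of $X = A \rtimes S$ when $A$ is abelian.  Let $\lambda \in \irr A$ have stabilizer $S_\lambda$ in $S$, and let $\psi \in \irr {S_\lambda}$.  Then $as \mapsto \lambda(a)\psi(s)$ is a character of $AS_\lambda$, and we write $[\lambda,\psi]$ for the character that it induces to $X$.  The characters $[\lambda,\psi]$ are irreducible, every irreducible character of $X$ is among them, and two pairs give the same character if and only if they are $S$-conjugate (see Proposition 25 of \cite{serre}).  If $\sigma$ is a Galois automorphism and $\mu$ is a linear character of $X/A$, then
\begin{equation} \label{little}
[\lambda,\psi]^\sigma = [\lambda^\sigma,\psi^\sigma] \quad \text{and} \quad [\lambda,\psi]\mu = [\lambda,\psi \mu_{S_\lambda}].
\end{equation}

By a {\it sign} of a group, we mean a linear character of order $2$.  Let $\mu_1, \dots, \mu_n$ be signs of a group $\Gamma$.  Choose a finite field $F$ of characteristic $2$ with $|F| \ge n$, and fix distinct elements $c_1, \dots, c_n \in F$.  Let $V$ be the additive group of $F \oplus F \oplus F^n$, and let $B$ be the additive group of $F^n \oplus \FF_2^n$.  We let $(y,u) \in B$ act on $V$ by
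\[
(a,b,\xi) \mapsto (a,b,\xi'), \quad \text{where} \quad \xi_i' = \xi_i + u_i a + y_i (b + c_i a).
\]
The change in $\xi$ is additive in $(a,b)$ and additive in $(y,u)$, and the coordinates $a$ and $b$ are fixed.  Thus, this is an action by automorphisms.  Let $A$ be the dual group of $V$, so that $\irr A$ is identified with $V$ as a $B$-module.  The $2$-group $P = A \rtimes B$ is the group of Heisenberg type mentioned above.

Define homomorphisms $m_i : \Gamma \to \FF_2$ by $\mu_i(g) = (-1)^{m_i(g)}$.  Let $\mathcal G(\Gamma;\mu_1,\dots,\mu_n)$ be the diagonal subgroup of $P \times \Gamma$ consisting of those elements whose coordinates $u$ and $g$ satisfy $u_i = m_i(g)$ for all $i$.  In other words,
\[
\mathcal G(\Gamma;\mu_1,\dots,\mu_n) = A \rtimes (F^n \times \Gamma),
\]
where $(y,g)$ acts on $A$ as $(y,(m_1(g),\dots,m_n(g)))$ does.  This is an extension of a $2$-group by $\Gamma$, and so it is solvable when $\Gamma$ is solvable.

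Our groups $\Gamma$ will be direct products of the following small groups.  Each has the form $A \rtimes S$ with $A$ abelian, and each of the signs named is trivial on $A$.

Let $D = C_4 \rtimes (\Z/4\Z)^\times$ and $C = C_3 \rtimes (\Z/3\Z)^\times$, with the natural actions.  We write $\delta$ and $\kappa$ for the signs of $D$ and $C$ with kernels $C_4$ and $C_3$, respectively.  Let $E = C_8 \rtimes (\Z/8\Z)^\times$, and let $\epsilon$ be the sign with kernel $C_8 \rtimes \{ \pm 1 \}$.

For $q \in \{ 5, 7 \}$, let $Y_q = \FF_q^2 \rtimes S$, where $S$ is the group of invertible diagonal matrices ${\rm diag}(a,b)$ with $a = \pm b$.  We define two signs of $Y_q$.  The value of $\alpha_q$ at ${\rm diag}(a,b)$ is the Legendre symbol of $a$ modulo $q$, and the value of $\tau_q$ is $1$ or $-1$ according as $a = b$ or $a = -b$.  We write $5^* = 5$ and $7^* = -7$.

Finally, let $W = \FF_5^2 \rtimes Q_8$, where $Q_8$ is a Sylow $2$-subgroup of ${\rm SL}_2(5)$.  Let $\eta$ be any one of the three signs of $Q_8$, viewed as a sign of $W$.

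\section{Theorem \ref{main}}

The main step is the following lemma.  It shows that the fields arising from several subgroups of index $2$ can be collected in one group without creating any new fields.

\begin{lemma} \label{union}
Let $\mu_1, \dots, \mu_n$ be signs of $\Gamma$ with kernels $K_1, \dots, K_n$.  If $G = \mathcal G(\Gamma;\mu_1,\dots,\mu_n)$, then
\[
\F(G) = \F(\Gamma) \cup \F(K_1) \cup \dots \cup \F(K_n).
\]
\end{lemma}

\begin{proof}
Write $G = A \rtimes S$ with $S = F^n \times \Gamma$.  Since $A$ is an elementary abelian $2$-group, every $\lambda \in \irr A$ is rational.  By (\ref{little}), a Galois automorphism $\sigma$ fixes $[\lambda,\psi]$ if and only if $\psi^\sigma$ and $\psi$ are conjugate under $S_\lambda$, that is, if and only if $\psi^\sigma = \psi$.  Hence, $\Q([\lambda,\psi]) = \Q(\psi)$, and $\F(G)$ is the union of the sets $\F(S_\lambda)$.

Let $\lambda$ correspond to $(a,b,\xi) \in V$.  Then $(y,g) \in S_\lambda$ if and only if
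\begin{equation} \label{stab}
m_i(g) a + y_i (b + c_i a) = 0 \quad \text{for } i = 1, \dots, n.
\end{equation}
If $a = b = 0$, then $S_\lambda = F^n \times \Gamma$.  Suppose next that $b + c_i a \ne 0$ for all $i$.  For each $g \in \Gamma$, the equations (\ref{stab}) then have exactly one solution $y$, and so $S_\lambda \cong \Gamma$.

In the remaining case, $(a,b) \ne (0,0)$ and $b + c_j a = 0$ for some $j$.  This forces $a \ne 0$.  Because the $c_i$ are distinct, we have $b + c_i a \ne 0$ for $i \ne j$.  The $j$th equation in (\ref{stab}) now says that $g \in K_j$, and it places no condition on $y_j$.  For $i \ne j$, the $i$th equation determines $y_i$ from $g$.  Therefore, $(y,g) \mapsto (y_j,g)$ is an isomorphism from $S_\lambda$ onto $F \times K_j$.  Each $j$ occurs, as we may take $a = 1$ and $b = c_j$.

An elementary abelian $2$-group as a direct factor does not change the set of character fields, and the lemma follows.
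\end{proof}

We next need to know the fields for a subgroup of index $2$.  Let $\mu$ be a sign of $X$ with kernel $K$, and let $\chi \in \irr X$.  If $\chi\mu \ne \chi$, then $\chi_K$ is irreducible and $\Q(\chi_K) \subseteq \Q(\chi)$.  If $\chi\mu = \chi$, then $\chi_K = \theta^+ + \theta^-$, where $\theta^+$ and $\theta^-$ are distinct irreducible characters that are interchanged by $X/K$ (see Chapter 6 of \cite{text}).  In this case, we say that $\chi$ {\it splits}.

Suppose that $\chi$ splits and is rational.  Every Galois automorphism then permutes $\theta^+$ and $\theta^-$.  Thus, $\Q(\theta^+) = \Q(\theta^-) = \Q(\sqrt t)$ for a unique square-free integer $t$, which may be $1$.  We call $t$ the {\it type} of $\chi$.  We say that $\mu$ is {\it good} if every irreducible character that splits is rational, and we then write $T(\mu)$ for the set of types of these characters.  Observe that if $\mu$ is good, then $\F(K)$ consists of the fields $\Q(\sqrt t)$ for $t \in T(\mu)$, together with certain subfields of members of $\F(X)$.

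The following product rule is no doubt folklore.  Its proof follows the argument with diagonal subgroups in Lemma 3.1 of \cite{lewis}.

\begin{lemma} \label{product}
Let $\mu_1$ and $\mu_2$ be good signs of $X_1$ and $X_2$.  Then $\mu_1 \times \mu_2$ is a good sign of $X_1 \times X_2$, and $T(\mu_1 \times \mu_2)$ consists of the square-free parts of the numbers $t_1 t_2$ with $t_1 \in T(\mu_1)$ and $t_2 \in T(\mu_2)$.  Also, if $R$ is a rational group, then $\mu_1 \times 1_R$ is a good sign of $X_1 \times R$, and $T(\mu_1 \times 1_R) = T(\mu_1)$.
\end{lemma}

\begin{proof}
The character $\chi = \chi_1 \times \chi_2$ splits if and only if both $\chi_1$ and $\chi_2$ split, so $\mu_1 \times \mu_2$ is good.  Suppose that $\chi_i$ splits with constituents $\theta_i^+$ and $\theta_i^-$, and let $t_i$ be its type.  Put $M = \ker\mu_1 \times \ker\mu_2$ and $K = \ker(\mu_1 \times \mu_2)$.  Then $(X_1 \times X_2)/M \cong C_2 \times C_2$, and $K/M$ is the diagonal subgroup.

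The irreducible constituents of $\chi_M$ are the four characters $\theta_1^r \times \theta_2^s$, where $r, s \in \{ +, - \}$.  The nonidentity element of $K/M$ changes both $r$ and $s$.  Hence, each of the four characters induces irreducibly to $K$, and the induced character is determined by, and determines, the product $rs$.  The two characters obtained in this way are the constituents of $\chi_K$.  A Galois automorphism interchanges $\theta_i^+$ and $\theta_i^-$ exactly when it changes the sign of $\sqrt{t_i}$.  It therefore fixes the constituents of $\chi_K$ exactly when it fixes $\sqrt{t_1 t_2}$.

For the last statement, let $\rho \in \irr R$.  The character $\chi_1 \times \rho$ splits if and only if $\chi_1$ does, and its constituents $\theta_1^\pm \times \rho$ have the same field as $\theta_1^\pm$.
\end{proof}

We now compute the types for the small groups of Section \ref{sec 2}.

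\begin{lemma} \label{types}
The groups $D$, $E$, $C$ and $W$ are rational.  The values of the characters of $Y_5$ lie in $\Q(\sqrt{-1})$, and those of $Y_7$ lie in $\Q(\sqrt{-3})$.  The signs $\delta$, $\epsilon$, $\kappa$, $\alpha_q$, $\tau_q$ and $\eta$ are all good, and
\[
T(\delta) = \{ -1 \}, \qquad T(\epsilon) = \{ 2 \}, \qquad T(\kappa) = \{ -3 \},
\]
\[
T(\alpha_q) = \{ q^* \}, \qquad T(\tau_q) = \{ 1 \}, \qquad T(\eta) = \{ 1, 5, -1 \}.
\]
\end{lemma}

\begin{proof}
First let $X = A \rtimes S$ be one of $D$, $E$, $C$ and $Y_q$, and let $\mu$ be one of the signs that we defined on $X$.  The group $S$ is abelian.  For each integer $k$ coprime to $|A|$, it contains the element $s_k$ that raises every element of $A$ to the $k$th power.  Let $\sigma_k$ be a Galois automorphism that raises the $|A|$th roots of unity to the $k$th power.  If $\psi$ is rational, then $[\lambda,\psi]^{\sigma_k} = [\lambda^k,\psi] = [\lambda,\psi]$, and so $[\lambda,\psi]$ is rational.

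In $D$, $E$ and $C$, the group $S$ has exponent $2$, so every $\psi$ is rational.  In $Y_q$, we have $|S_\lambda| \le 2$ whenever $\lambda \ne 1_A$.  Thus, the only irrational irreducible characters of $Y_q$ are linear characters of $S$.  Their values are $(q-1)$th roots of unity, and a linear character does not split.  This shows that $\mu$ is good, and it proves the statements about the values for these groups.

By (\ref{little}), the character $[\lambda,\psi]$ splits if and only if $S_\lambda \le \ker\mu$.  This happens for some $\lambda$, because $S$ has a regular orbit on $\irr A$.  Suppose that $[\lambda,\psi]$ splits.  The character $\theta$ of $\ker\mu$ given by the same pair $(\lambda,\psi)$ is one of its constituents.  As $\psi$ is rational, $\sigma_k$ fixes $\theta$ if and only if $\lambda^k$ is conjugate to $\lambda$ under $S \cap \ker\mu$.  Since $S_\lambda \le \ker\mu$, this is equivalent to $\mu(s_k) = 1$.  For $\mu = \delta, \epsilon, \kappa, \alpha_q$, the condition $\mu(s_k) = 1$ says, respectively, that $k \equiv 1 \pmod 4$, that $k \equiv \pm 1 \pmod 8$, that $k \equiv 1 \pmod 3$, and that $k$ is a square modulo $q$.  The corresponding fixed fields are $\Q(\sqrt{-1})$, $\Q(\sqrt 2)$, $\Q(\sqrt{-3})$ and $\Q(\sqrt{q^*})$.  Also, $\tau_q(s_k) = 1$ for all $k$, so the only type for $\tau_q$ is $1$.

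It remains to consider $W = A \rtimes Q_8$.  We view $\irr A$ as a plane over $\FF_5$.  The involution of $Q_8$ acts on this plane as $-1$, so every $\lambda \ne 1_A$ has trivial stabilizer.  An element of order $4$ has square $-1$ and is not a scalar, and so its eigenvalues are $2$ and $-2$.  Hence, each of the three subgroups of order $4$ fixes two lines.  No line is fixed by two of these subgroups, since otherwise it would be fixed by $Q_8$ and centralized by the involution in $Q_8'$.  This accounts for all six lines.

It follows that for each $\lambda \ne 1_A$, there is an element $x$ of order $4$ with $\lambda^x = \lambda^2$, and that each subgroup of order $4$ arises as $\langle x \rangle$ for some $\lambda$.  The irreducible character $\lambda^W$ is therefore rational.  It splits, and $\lambda^{\ker\eta}$ is one of its constituents.  The values of this constituent lie in the field of fifth roots of unity, whose Galois group is generated by $\sigma_2$, and $\sigma_2$ fixes the constituent if and only if $\eta(x) = 1$.  Thus, $\lambda^W$ has type $1$ if $\eta(x) = 1$ and type $5$ if $\eta(x) = -1$, and both cases occur.

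The other irreducible characters of $W$ are those of $Q_8$, and they are rational.  Only the one of degree $2$ splits.  Its constituents are the faithful characters of a cyclic group of order $4$, so its type is $-1$.
\end{proof}

Theorem \ref{main} is the case $\D = \{ 1, 2, 3, 5, 7 \}$ of our final theorem, in which the set of fields is prescribed.

\begin{theorem} \label{final}
Let $\D$ be a nonempty set of positive integers that satisfies one of the following conditions.
\begin{enumerate}
\item Every member of $\D$ divides $6$.
\item Every member of $\D$ divides $30$, some member is divisible by $5$, and $1 \in \D$.
\item Every member of $\D$ divides $42$ or equals $5$, some member is divisible by $7$, and $3 \in \D$.  Moreover, $1 \in \D$ if $5 \in \D$.
\end{enumerate}
Then there exists a solvable cut group $G$ with
\[
\F(G) = \{ \Q \} \cup \{ \Q(\sqrt{-d}) \mid d \in \D \}.
\]
Furthermore, the odd primes that divide $|G|$ are exactly those that divide some member of $\D$.
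\end{theorem}

\begin{proof}
Put $q = 5$ in case (2) and $q = 7$ in case (3).  Let $\Gamma$ be the direct product of $D$, $E$ and the following further factors.  We include $C$ if $3$ divides a member of $\D$.  We include $Y_q$ in cases (2) and (3).  We include $W$ if we are in case (3) and $5 \in \D$.  We regard the signs of the factors as signs of $\Gamma$.

Write $\mathcal E = \{ \Q \} \cup \{ \Q(\sqrt{-d}) \mid d \in \D \}$.  By Lemma \ref{types}, every factor other than $Y_q$ is rational.  Hence, the values of the characters of $\Gamma$ lie in $\Q$, $\Q(\sqrt{-1})$ or $\Q(\sqrt{-3})$ in cases (1), (2) and (3), respectively.  By hypothesis, this field and its subfields belong to $\mathcal E$.

We now define a sign $\mu_d$ of $\Gamma$ for each $d \in \D$.  If we are in case (3) and $d = 5$, set $\mu_5 = \delta\eta\tau_7$.  Otherwise, $-d$ is the product of a unique nonempty subset of $\{ -1, 2, -3, q^* \}$, where $q^*$ is omitted in case (1).  Take the product of the corresponding members of $\{ \delta, \epsilon, \kappa, \alpha_q \}$.  If $Y_q$ is a factor and $q$ does not divide $d$, multiply this product by $\tau_q$.  Let $\mu_d$ be the result.

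Notice that whenever $Y_q$ is a factor, every $\mu_d$ restricts to it as $\alpha_q$ or $\tau_q$.  Thus, $\mu_d$ is a product of good signs of some of the factors, and the remaining factors are rational.  Lemmas \ref{product} and \ref{types} show that $\mu_d$ is good and that $T(\mu_d) = \{ -d \}$, with one exception.  The exception is $\mu_5$ in case (3), where $T(\mu_5) = \{ -1, -5, 1 \}$, and in that case we have assumed that $1 \in \D$.  We conclude that for all $d \in \D$,
\[
\Q(\sqrt{-d}) \in \F(\ker\mu_d) \subseteq \mathcal E.
\]

Let $G = \mathcal G(\Gamma;(\mu_d)_{d \in \D})$.  By Lemma \ref{union}, we have $\F(G) = \mathcal E$, and so $G$ is a cut group.  Since $G$ is an extension of a $2$-group by $\Gamma$, it is solvable, and its order has the stated odd prime divisors.
\end{proof}

For Theorem \ref{main} alone, it is enough to take $\Gamma = D \times E \times W \times Y_7$ with the three signs $\delta\epsilon\tau_7$, $\delta\eta\tau_7$ and $\alpha_7$, since $Y_7$ already supplies $\Q(\sqrt{-3})$.  With $F = \FF_4$, the resulting group has order $2^{29} \cdot 3 \cdot 5^2 \cdot 7^2$.

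Now let $\pi$ be the set of prime divisors of the order of any nontrivial solvable cut group.  In a cut group, every element $x$ of odd order is conjugate to $x^4$.  Hence, $5 \in \pi$ implies $2 \in \pi$, and $7 \in \pi$ implies $3 \in \pi$.  If $2 \in \pi$, then Theorem \ref{final} applies to $\D = \pi \cup \{ 1 \}$.  It gives a solvable cut $\pi$-group $G$ for which $\Q(G)$ contains every quadratic field unramified outside $\pi$ and infinity.  If $2 \notin \pi$, then $\pi$ is $\{ 3 \}$ or $\{ 3, 7 \}$, and the group of order $3$ and the nonabelian group of order $21$ have the same property.  Thus, for every possible $\pi$, the field $\Q(G)$ can be as large as the primes in $\pi$ allow.

There are sixteen imaginary quadratic fields $\Q(\sqrt{-d})$ with $d$ dividing $210$.  Theorem \ref{final} shows that twelve of them occur as $\Q(\chi)$ for an irreducible character $\chi$ of a solvable cut group.  We have not decided whether the remaining four, for which $35$ divides $d$, can occur.

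\end{document}
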